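\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{A short proof of the bicovariogram formula\\ for the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lachi\`eze-Rey proved that the Euler characteristic of a $\Cl^{1,1}$ planar set, cut transversally by a polyrectangular window, can be read exactly from any fine square grid, and hence from the bicovariogram. We give a short proof of the full statement, using only the implicit function theorem, compactness, and Euler's formula for plane graphs. Smooth boundary points and the corners created by the window are treated by the same argument, and $\Cl^{1}$ regularity turns out to be enough.
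\end{abstract}

\textbf{keywords:} Euler characteristic, bicovariogram, Gauss digitalisation, nerve of a cover

\section*{Introduction}

The Euler characteristic $\chi(K)$ of a compact planar set is its number of components minus its number of holes. Neither number is determined by local observations, but for well-behaved sets their difference is. Lachi\`eze-Rey \cite[Theorem 7]{LR} gave this principle an exact three-point form. If $K$ is the transversal intersection of a $\Cl^{1,1}$ set with a polyrectangle, and $(\uu_1,\uu_2)$ is the canonical basis, then for all small $\eps>0$,
\begin{align*}
\eps^{2}\chi(K)={}&\Vol\big(K\cap(K-\eps\uu_1)^c\cap(K-\eps\uu_2)^c\big)\\
&\qquad-\Vol\big(K^c\cap(K+\eps\uu_1)\cap(K+\eps\uu_2)\big).
\end{align*}
The same theorem identifies $\chi(K)$ with the discrete Euler characteristic of $K\cap\eps\Z^2$, and with a signed count of pixel patterns. It is the basis of the formulas for the mean Euler characteristic of random sets in \cite{LR,LR2}. The purpose of this note is to prove all these identities by a simpler argument.

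\section*{Approach}

The proof in \cite{LR} first treats a smooth set without a window. It builds a homeomorphism onto the pixel approximation, using rolling balls, the projection onto a set of positive reach, the Schoenflies theorem, and an induction over nested components. The corners of $K$ are then rounded off, and local modifications show that this changes the Euler characteristic neither of the set nor of its approximation.

We only count components, and we never modify the set. Each point has a rectangular neighbourhood in which, for a suitable choice of ``down'' among the four grid directions, $K$ is stable under moving down. There one can join two points of $K$ by going down to the floor and walking along it, and two points of $K^c$ by way of the ceiling. These paths are parallel to the axes, so they also exist on every fine grid. Now take a finite cover by such rectangles. The components of $K$ are determined by which pieces of $K$ in this cover overlap, and a fine grid detects every overlap. The same holds for $K^c$. This comparison replaces both parts of the earlier argument.

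\section*{Discussion}

That fine grids preserve the topology of a set with inside and outside rolling balls goes back to Pavlidis \cite{Pav} and Serra \cite{Serra}; see also \cite{SK,Svane}. Sets with corners have been treated by adding a repairing step \cite{Stel}, or under a local bound on the turning of the boundary \cite{LMBT}. The corners of $K$ can be arbitrarily sharp. They are harmless here because one of their sides is parallel to the grid. For lattice approximations of excursion sets of random fields, see \cite{Adler,BD}.

Several ingredients below are known. Lemma \ref{lm:euler} is a classical fact of image analysis \cite{Gray}, which is also Lemma 1 of \cite{LR}; the sets it applies to are the well-composed sets of \cite{LER}. We include a proof. Reading components from the overlaps of a cover is the most elementary case of the nerve principle \cite{Borsuk}. The last step, an average over translations of the grid, is taken from \cite{LR}. What we add is the observation that a single cover by monotone pieces serves for the set, its complement, and all their fine samples.

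\subsection*{Plan}

Section \ref{sec:statement} contains the definitions, the discrete formula, and the statement of the theorem. The theorem is proved in Section \ref{sec:proof}.

\section{Euler characteristic of $\Cl^1$ sets}
\label{sec:statement}

For $A\subseteq\R^2$, let $\Gamma(A)$ be the family of its bounded path components. We write $A\in\A$ if $\Gamma(A)$ and $\Gamma(A^c)$ are finite, and then put
\[
\chi(A)=\#\Gamma(A)-\#\Gamma(A^c).
\]
The empty set has no components, and is counted as connected.

\subsection{Euler characteristic on a grid}

A \emph{grid of mesh} $\eps>0$ is any translate $Z$ of $\eps\Z^2$. Its \emph{cells} are the squares $x+[0,\eps]^2$, $x\in Z$. Points of $Z$ at distance $\eps$ are \emph{neighbours}, and this relation defines \emph{grid-connected} sets and \emph{grid components}. Let $\Gamma^\eps(M)$ be the family of finite grid components of $M\subseteq Z$. For finite $M$, put
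\[
\chi^\eps(M)=\#\Gamma^\eps(M)-\#\Gamma^\eps(Z\setminus M).
\]
An \emph{$X$-configuration} of $M$ is a cell that has two opposite vertices in $M$ and the other two outside $M$. For $A\subseteq\R^2$ and $x\in\R^2$, put
\[
\chi^\eps(x;A)=\mathbf 1_{\{x\in A,\ x+\eps\uu_1\notin A,\ x+\eps\uu_2\notin A\}}-\mathbf 1_{\{x\notin A,\ x-\eps\uu_1\in A,\ x-\eps\uu_2\in A\}}.
\]

\begin{lemma}
\label{lm:euler}
If $M\subset Z$ is finite and has no $X$-configuration, then $\chi^\eps(M)=\sum_{x\in Z}\chi^\eps(x;M)$.
\end{lemma}

\begin{proof}
Join neighbouring points of $M$ by segments. This gives a plane graph with $v$ vertices, $e$ edges and $\#\Gamma^\eps(M)$ components. By Euler's formula it has $e-v+\#\Gamma^\eps(M)$ bounded faces. Among them are the interiors of the $q$ cells with all four vertices in $M$. The union of all other faces, bounded or not, is the union of the open squares $x+(-\eps,\eps)^2$, $x\in Z\setminus M$. Two of these squares meet exactly when their centres are vertices of a common cell. As there is no $X$-configuration, the centres then lie in the same grid component of $Z\setminus M$. So there are $q+\#\Gamma^\eps(Z\setminus M)$ bounded faces, and $\chi^\eps(M)=v-e+q$.

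Let $a,b,c,d$ be the values of $\mathbf 1_M$ at $x$, $x+\eps\uu_1$, $x+\eps\uu_2$, $x+\eps\uu_1+\eps\uu_2$. Then
\[
a(1-b)(1-c)-(1-d)bc=(a-ab-ac+abcd)-(1-a)(1-d)bc.
\]
The last product is $0$, again because there is no $X$-configuration. Summing over $x\in Z$ gives $\sum_x\chi^\eps(x;M)$ on the left and $v-e+q$ on the right.
\end{proof}

\subsection{Bicovariograms of a set in a window}

For a bounded measurable set $A$ and $x,y\in\R^2$, we use the notation of \cite{LR}:
\[
\delta_0^{x,y}(A)=\Vol\big(A\cap(A+x)^c\cap(A+y)^c\big),\quad
\delta^0_{x,y}(A)=\Vol\big(A^c\cap(A+x)\cap(A+y)\big).
\]

Call a closed set $F\subseteq\R^2$ a \emph{$\Cl^1$ set} if $\partial F$ is a one-dimensional $\Cl^1$ submanifold and $F$ lies locally on one side of it. Its outward unit normal is denoted by $\n_F$. The \emph{$\rho$-regular} sets of \cite[Definition 4]{LR} are compact $\Cl^1$ sets whose normal is in addition $\rho^{-1}$-Lipschitz.

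A \emph{polyrectangle} is a finite union $W=\bigcup_iW_i$, where each $W_i$ is a product of two closed, possibly unbounded, intervals with non-empty interior, and no two of the $W_i$ share a corner. The \emph{corners of $W$} are the vertices of $\partial W$, whether they point outwards or inwards. At every other boundary point $x$, the set $W$ is locally a half-plane, with outward normal $\n_W(x)$.

\begin{assumption}
\label{ass}
No corner of $W$ lies on $\partial F$, and $\n_F(x)$ and $\n_W(x)$ are linearly independent at each $x\in\partial F\cap\partial W$.
\end{assumption}

\begin{theorem}
\label{th:main}
Let $F$ be a $\Cl^1$ set and $W$ a polyrectangle satisfying Assumption \ref{ass}, with $K=F\cap W$ bounded. Then $K\in\A$, and there is $\eps(F,W)>0$ such that, for every grid $Z$ of mesh $\eps<\eps(F,W)$,
\begin{align}
\label{eq:grid}
\chi(K)&=\chi^\eps(K\cap Z)=\sum_{x\in Z}\chi^\eps(x;K)\\
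\label{eq:bicov}
&=\eps^{-2}\int_{\R^2}\chi^\eps(x;K)\,dx
=\eps^{-2}\left(\delta_0^{-\eps\uu_1,-\eps\uu_2}(K)-\delta^0_{\eps\uu_1,\eps\uu_2}(K)\right).
\end{align}
Moreover, $\eps(F+x,W+x)=\eps(F,W)$ for all $x\in\R^2$.
\end{theorem}

Theorem 7 of \cite{LR} is the case where $F$ is $\rho$-regular and $Z=\eps\Z^2$.

\begin{remark}
\begin{itemize}
\item[(i)] It is suggested in \cite[Section 2]{LR2} that $\Cl^{1,1}$ regularity might be minimal for such formulas. For the deterministic identities it is not. In fact the proof applies to every compact set with the local form \eqref{eq:models} below, where $g$ is merely continuous.
\item[(ii)] Both kinds of corners must be included in Assumption \ref{ass}. Let $F$ be the disc with centre $(1,1)$ and radius $\sqrt2$. If $W=(-\infty,0]^2$, then $K$ is a point and \eqref{eq:bicov} gives $0$ instead of $1$. If $W=\R^2\setminus(0,\infty)^2$, then $K$ consists of two circular segments joined at the origin, and a fine grid avoiding the axes sees two components and no hole.
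\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

\subsection{Local connectivity}

By \emph{coordinates at $p$} we mean orthonormal coordinates $(s,t)$ with origin $p$ whose axes are parallel to the canonical ones, in either order and with either orientation. A grid is still a grid in such coordinates. The words vertical, up and down refer to $t$.

\begin{lemma}
\label{lm:models}
Near any point $p\in\R^2$, in suitable coordinates at $p$, the set $K$ coincides with one of
\begin{align}
\label{eq:models}
\emptyset,\qquad \R^2,\qquad G,\qquad G\cap H,\qquad G\cup H,
\end{align}
where $H=\{s\leqslant0\}$ and $G=\{t\leqslant g(s)\}$, with $g$ continuous and $g(0)=0$.
\end{lemma}

\begin{proof}
Near $p$, the window is a union of some of the four closed quadrants at $p$. It cannot consist of just two opposite quadrants, since these would come from two rectangles $W_i$ sharing the corner $p$. Hence $W$ has one of the forms \eqref{eq:models}, with $g=0$. This settles the case $p\notin\partial F\cap W$, where $K$ is locally empty or equal to $W$.

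Let $p\in\partial F\cap W$. By the implicit function theorem, $F$ is locally of the form $G$ in any coordinates in which $\n_F(p)$ has a positive $t$-component. If $p$ is interior to $W$, then $K=G$ near $p$. Otherwise $p\in\partial W$ is not a corner, and we choose $s$ so that $W=H$ near $p$. By Assumption \ref{ass}, the $t$-component of $\n_F(p)$ is not $0$. Orient $t$ to make it positive. Then $K=G\cap H$ near $p$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\fill[gray!35] (-1,-1.2) -- (-1,-.4) .. controls (-.5,.1) and (-.4,-.3) .. (0,0) .. controls (.4,.3) and (.6,.5) .. (1,.3) -- (1,-1.2) -- cycle;
\begin{scope}[xshift=3.5cm]
\fill[gray!35] (-1,-1.2) -- (-1,-.4) .. controls (-.5,.1) and (-.4,-.3) .. (0,0) -- (0,-1.2) -- cycle;
\end{scope}
\begin{scope}[xshift=7cm]
\fill[gray!35] (-1,-1.2) -- (-1,1.2) -- (0,1.2) -- (0,0) .. controls (.4,.3) and (.6,.5) .. (1,.3) -- (1,-1.2) -- cycle;
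\end{scope}
\foreach \x in {0,3.5,7}{
\draw (\x-1,-1.2) rectangle (\x+1,1.2);
\draw[dashed] (\x-1,.6) -- (\x+1,.6);
\draw[dashed] (\x-1,-.6) -- (\x+1,-.6);}
\node[left] at (-1,.6) {$t=h$};
\node[left] at (-1,-.6) {$t=-h$};
\node at (0,-1.6) {$G$};
\node at (3.5,-1.6) {$G\cap H$};
\node at (7,-1.6) {$G\cup H$};
\end{tikzpicture}
\caption{\label{fig}Points of $K$ (grey) are joined through the bottom strip, and points of $K^c$ through the top strip.}
\end{figure}

In the next two lemmas, $A$ stands for either $K$ or $K^c$. Each set in \eqref{eq:models} lies in the closure of the open set obtained by making the inequalities strict, and $K^c$ is open. Therefore
\begin{align}
\label{eq:fat}
\text{every open set that meets $A$ contains a disc included in $A$.}
\end{align}

\begin{lemma}
\label{lm:local}
Every point has a bounded open neighbourhood $U$ such that, for both choices of $A$ and all grids $Z$ of sufficiently small mesh, $A\cap U$ is path-connected, $A\cap U\cap Z$ is grid-connected, and $U$ contains no $X$-configuration of $K\cap Z$.
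\end{lemma}

\begin{proof}
Take $U=(-r,r)\times(-2h,2h)$ on which $K$ has one of the forms \eqref{eq:models}, and decrease $r$ so that $|g|<h$ on $(-r,r)$; see Figure \ref{fig}. Within $U$, the set $K$ is stable under moving down, and its part below $t=-h$ is $J\times(-2h,-h)$ for some interval $J$, possibly empty. Likewise $K^c$ is stable under moving up, and its part above $t=h$ is $J'\times(h,2h)$ for some interval $J'$.

Thus every point of $A\cap U$ is joined, by a vertical segment in $A\cap U$, to one fixed rectangle $R\subseteq A\cap U$ of height $h$. If the point is in $Z$ and the mesh is less than $h$, the segment can be chosen to end in $R\cap Z$. Since $R$ is path-connected and $R\cap Z$ is grid-connected, the first two claims follow. An $X$-configuration in $U$ would have a vertex in $K$ directly above a vertex outside $K$, which is impossible.
\end{proof}

\subsection{Counting the components}

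\begin{lemma}
\label{lm:global}
The set $A$ has finitely many path components. There is $\eps_0>0$ such that, for every grid $Z$ of mesh $\eps<\eps_0$, we have $\#\Gamma(A)=\#\Gamma^\eps(A\cap Z)$, and $K\cap Z$ has no $X$-configuration.
\end{lemma}

\begin{proof}
Let $Q=[-\ell,\ell]^2$ contain $K$. Cover $Q$ by finitely many neighbourhoods $U_1,\dots,U_m$ from Lemma \ref{lm:local}, and put $U_0=Q^c$ and $A_i=A\cap U_i$ for $0\leqslant i\leqslant m$. Each $A_i$ is path-connected, $A_0$ being either empty or $Q^c$. All grids $Z$ of small enough mesh have the following properties.
\begin{itemize}
\item[(a)] \emph{Each $A_i\cap Z$ is grid-connected.} This is clear for $i=0$, and is Lemma \ref{lm:local} for $i\geqslant1$.
\item[(b)] \emph{Each non-empty $A_i\cap A_j$, with $i=j$ allowed, meets $Z$.} Indeed there are finitely many such sets, and each contains a disc by \eqref{eq:fat}.
\item[(c)] \emph{Each cell lies in some $U_i$.} Cells missing $Q$ lie in $U_0$, and Lebesgue's number lemma applies to those that meet $Q$.
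\end{itemize}
By (c), Lemma \ref{lm:local} and $K\cap U_0=\emptyset$, there is no $X$-configuration.

Consider the finite graph on $\{i:A_i\neq\emptyset\}$ in which $i$ and $j$ are adjacent when $A_i\cap A_j\neq\emptyset$. For each component $I$ of this graph, let $A_I=\bigcup_{i\in I}A_i$. The sets $A_I$ partition $A$, are path-connected, and are open in $A$. So they are the path components of $A$. The sets $A_I\cap Z$ partition $A\cap Z$, and are non-empty and grid-connected by (a) and (b). By (c), two neighbours in $A\cap Z$ belong to a common $A_i$. So the sets $A_I\cap Z$ are the grid components of $A\cap Z$. Finally, $A_I$ is bounded if and only if $0\notin I$, which holds if and only if $A_I\cap Z$ is finite.
\end{proof}

\subsection{Conclusion}

Apply Lemma \ref{lm:global} to $K$ and to $K^c$. It shows that $K\in\A$. Let $\eps(F,W)$ be the supremum of the $\eps_0\leqslant1$ for which its conclusion holds for both sets. This number is unchanged when $F$ and $W$ are translated together, because the family of grids of a given mesh is translation invariant.

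Let $\eps<\eps(F,W)$. The first equality in \eqref{eq:grid} follows from Lemma \ref{lm:global}, and the second from Lemma \ref{lm:euler}. As they hold for every grid of mesh $\eps$,
\[
\eps^2\chi(K)=\int_{[0,\eps)^2}\ \sum_{x\in z+\eps\Z^2}\chi^\eps(x;K)\,dz=\int_{\R^2}\chi^\eps(x;K)\,dx.
\]
The two indicators that define $\chi^\eps(x;K)$ have integrals $\delta_0^{-\eps\uu_1,-\eps\uu_2}(K)$ and $\delta^0_{\eps\uu_1,\eps\uu_2}(K)$. This gives \eqref{eq:bicov} and completes the proof. \qed

\end{document}
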